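# Outer Billiards on the Penrose Kite: Multigrids and Descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwartz proved, with extensive computer assistance, that every outer billiards orbit on the Penrose kite is periodic or unbounded in both directions, and that the union of the unbounded orbits has Hausdorff dimension 1. We prove this theorem by hand. The orbits are the level curves of a height function that counts the lines of a multigrid. Galois conjugation makes the multigrid self-similar, and one counting formula renormalizes it.

## 1 Introduction

### 1.1 Background

The outer billiards map $\Phi$ of a convex polygon $K$ reflects a point outside $K$ in the vertex that appears leftmost from that point. We consider only orbits that are defined for all time. Moser and Neumann asked whether an orbit can be unbounded. The following work is the most relevant here.

- All orbits are periodic when $K$ has rational vertices [VS], [Ko], [GS]. We use this for triangles.
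- Schwartz found unbounded orbits on the Penrose kite [S1], and then on all irrational kites [S2]. These orbits lie on a special discrete family of lines.
- In [S3] he treated all orbits on the Penrose kite. He compactified the system to an exchange of 64 polyhedra and renormalized it, following about a million polyhedra by computer.

### 1.2 The Main Result

Let $\phi$ be the golden ratio. The Penrose kite has vertices $(-1,0)$, $(0,\pm1)$ and $(\phi^{-3},0)$. We give a new proof of the main theorem of [S3].

**Theorem 1.1 (Schwartz).** *Each orbit on the Penrose kite is periodic or is unbounded in both directions. The union of the unbounded orbits has Hausdorff dimension 1.*

### 1.3 Discussion

We use no result of [S3], and we do not reprove its finer theorems. However, several ideas come from earlier work.

Our return map is a version of Schwartz's pinwheel map [S4]. In [S3, §4.5] he observed experimentally that orbits follow a multigrid, and he suggested that its renormalization resembles that of de Bruijn's pentagrids [DeB]. His plaid model [S5] describes the special orbits by labelled lines, and its lines of small capacity are the prototype of our barriers in §2.3. The graph in §3.3 is essentially his fundamental fractal, which guided our choice of renormalization. Height functions of our kind occur in Pete's study of corner percolation [P].

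What we add is an exact multigrid description of the general orbit, and a way to renormalize it with a short list of inequalities in $\mathbf Q(\phi)$.

### 1.4 Overview of the Paper

In §2 we construct the height function and prove the first half of Theorem 1.1. In §3 we define multigrids and state two structural results, which give the second half in §4. In §5 we compare a multigrid with its renormalization. In §6 and §7 we prove the structural results.

### 1.5 Golden Arithmetic

Put $\tau=\phi^{-1}$, $\Lambda=\mathbf Z[\phi]$ and $c=\phi^3/2$. A star denotes Galois conjugation. Decimals abbreviate elements of $\mathbf Q(\phi)$. For example,
$$\tau=.618,\quad \tau^2=.382,\quad \tau^3=.236,\quad c=2.118,\quad c^*=-.118 .$$
Table 1 lists the pairs $(\nu,\nu^*)$ with $\nu\in\frac12\Lambda$, $0<\nu<4$ and $|\nu^*|<c$. Each coset is symmetric about 0.

| Coset | Table 1 |
|---|---|
| $\Lambda$ | (.618, −1.618), (1, 1), (1.618, −.618), (2, 2), (2.618, .382), (3.236, −1.236), (3.618, 1.382) |
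| $\frac12+\Lambda$ | (.5, .5), (1.118, −1.118), (1.5, 1.5), (2.118, −.118), (2.736, −1.736), (3.118, .882), (3.736, −.736) |
| $\frac\tau2+\Lambda$ | (.309, −.809), (.691, 1.809), (1.309, .191), (1.927, −1.427), (2.309, 1.191), (2.927, −.427), (3.545, −2.045), (3.927, .573) |
| $\frac\phi2+\Lambda$ | (.191, 1.309), (.809, −.309), (1.427, −1.927), (1.809, .691), (2.427, −.927), (2.809, 1.691), (3.427, .073) |

## 2 The Height Function

### 2.1 The Return Map

Choose affine coordinates $(s,t)$ in which $K$ has vertices $(0,0)$, $(\frac12,0)$, $(\frac\tau2,\frac\tau2)$, $(0,\frac12)$. Put
$$X=s+\tau t,\qquad Y=\tau s+t,\qquad\text{so that}\qquad s=\phi X-Y,\qquad t=\phi Y-X .$$
Translation by $e=(\tau,\tau)$ adds 1 to $X$ and to $Y$. The map $\Phi$ sends $(s,t)$ to
$$(-s,-t)\ \text{ on }\ \mathsf W=\{s>0>t\},\qquad (-s,1-t)\ \text{ on }\ \mathsf N=\{s<0,\ Y<\tfrac12\},$$
$$(\tau-s,\tau-t)\ \text{ on }\ \mathsf E=\{X<\tfrac12<Y\},\qquad (1-s,-t)\ \text{ on }\ \mathsf S=\{X>\tfrac12,\ t>0\}.$$
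The swap $\iota(s,t)=(t,s)$ conjugates $\Phi$ to $\Phi^{-1}$, so it suffices to study forward orbits.

For $P=(s,t)$ with $|Y|<\frac12$, let $P^\dagger$ be the point with
$$t^\dagger=\{t\}+\lfloor s\rfloor,\qquad s^\dagger\equiv s \bmod 1,\qquad |X(P^\dagger)|<\tfrac12 .$$
Let $\Sigma$ be the set of such $P$ with $s<0$ and with $t>0$ or $X<-\frac12$. For $P\in\Sigma$, put $\tilde P=P$ if $t>0$, and $\tilde P=P+e$ if $t<0$.

**Lemma 2.1 (Return).** *Every nonperiodic forward orbit contains some $\tilde P$. The orbit of $\tilde P$ reaches $\tilde P_1$, where $P_1\in\Sigma$ and $P_1\equiv-P^\dagger \bmod \mathbf Ze$, in $O(1+|P|)$ steps.*

**Proof.** Off $\mathsf E$, the map $\Phi$ agrees with outer billiards on the triangle $(0,0),(\frac12,0),(0,\frac12)$. So a nonperiodic orbit enters $\mathsf E$. There $\Phi^2$ subtracts $e$ until the next subtraction would give a point of $\Sigma$. This leads to some $\tilde P$.

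Now start at $\tilde P$. If $t>0$, then $\Phi^2$ subtracts $(0,1)$ until it reaches $Q=(s,\{t\})\in\mathsf N$. Suppose that $X(Q)>\tau-\frac12$. Then $s>-\frac12$, so $P^\dagger=Q-(0,1)$ and $\Phi(Q)=-P^\dagger$.

Otherwise $\Phi(Q)\in\mathsf S$ and $\Phi^2(Q)=Q+(1,-1)$. If $t<0$, this same point is $\Phi^2(\tilde P)$. The map $\Phi^2$ keeps adding $(1,-1)$ until it reaches $(\{s\},t^\dagger)\in \mathsf W$, where $X<\frac12$. It then adds $(1,0)$ until it reaches $P^\dagger$, and $\Phi(P^\dagger)=-P^\dagger$.

In all cases $-P^\dagger$ lies in $\mathsf E$ or in $\Sigma\cap\{t>0\}$. ∎

For $b\in\mathbf Z$, *row* $b$ is the strip $|Y-b|<\frac12$. The lines $s\in\tau b+\mathbf Z$ cut it into fundamental domains for $\mathbf Z^2$. Let $\rho(P)$ be the point of the same domain that is congruent to $\iota P$ modulo $\mathbf Z^2$. Define *columns* symmetrically, and put $\rho'=\iota\rho\iota$.

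Both $\rho$ and $\rho'$ are involutions, and they commute with negation and with translation by $e$. On row 0 we have $P^\dagger=\iota\rho(P)$. Hence two steps of the Return Lemma give $\rho'\rho$ modulo $\mathbf Ze$.

A *curve* is an orbit of $\langle\rho,\rho'\rangle$. Closed curves give periodic orbits of $\Phi$. An orbit of $\Phi$ is forward bounded exactly when $X-Y$ is bounded along the corresponding half of its curve. The points of row 0 outside $\pm\Sigma$ lie in $\pm K$, and their curves have at most two points.

### 2.2 Level Curves

Put $L_u=(x+u,x-u)+\mathbf Z^2$. Each curve lies in $L\cup L'$, where $L=L_{-\eta/2}$ and $L'=L_{\eta/2}$ for some $x$ and some $0\le\eta\le\frac12$. If $\eta=0$ the curves are points. So let $\eta>0$, and exclude the countably many *singular* $x$ for which $L\cup L'$ meets the boundary of a fundamental domain. We orient curves so that row moves go from $L$ to $L'$ and column moves go from $L'$ to $L$.

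Write $\|\cdot\|$ for the distance to $\mathbf Z$. Call $b\in \mathbf Z$ *active* if $\|\tau b-x\|<\eta/2$. Let $S$ be the set of $s$-coordinates of those points of $\bigcup_{|u|<\eta/2}L_u$ with $Y\in\frac12+\mathbf Z$. Its elements are
$$x+u+a,\qquad\text{where}\quad \tau^2u=\phi x+\tau a+a'-\tfrac12,\quad |u|<\eta/2,\quad a,a'\in\mathbf Z. \tag{1}$$
Rows and columns cut the plane into *squares*. At their *corners* $(X,Y)\in(\frac12+\mathbf Z)^2$ we define
$$H(X,Y)=\#\{\text{active } b\in(Y,X)\}-\#\big(S\cap(t,s)\big),$$
counting with a minus sign when $X<Y$.

**Lemma 2.2 (Height).** *The curves that leave a square are the level curves of $H$ at half-integer levels. The function $H$ is nondecreasing in $X$ across active columns and nonincreasing across the others. The reverse holds for $Y$ and rows.*

**Proof.** A row move changes $s$ by $\delta=\eta$ in an inactive row and by $\delta=\eta-1$ in an active row. It changes $X$ by $\tau^2\delta+\tau j$ with $j\in\{0,\operatorname{sgn}\delta\}$. This number has the sign of $\delta$ and modulus less than 1. The same computation applies to the complementary displacement, so $L$ and $L'$ alternate along a row, in the order given by $X$. Thus each vertical edge of a square is crossed at most once, in a direction determined by the row.

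Let $u$ increase from $-\eta/2$ to $\eta/2$. The points of $L_u$ in a row move with $(X,Y)$-velocity $(\tau^2,-\tau^2)$. A point that leaves through the bottom is replaced by the one with the same $s$, which is a jump by $(\tau,1)$. A continuous passage through a vertical edge corresponds to a line $t\in S$ meeting that edge. A jump over the edge corresponds to a line $s\in S$ meeting it.

In an inactive row these trajectories realize the row moves. In an active row the moves end one point further left. So the net rightward flux through the edge equals the increase of $H$ from its lower end to its upper end. Columns are symmetric.

It remains to show that the strands turn in a square whose four edges are all crossed. This is clear if the square contains only two points of $L\cup L'$. In general, $X+Y$ is constant modulo $\phi$ on $L\cup L'$. Two points of $L$ in one square have the same $X+Y$, and likewise for $L'$. A point of the square lying between them in $X$-order has this value too. So if there are more than two points, they all lie on one antidiagonal, and their $X$-order is the reverse of their $Y$-order. Each extreme point then has both of its moves leaving the square, so the strands turn. ∎

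### 2.3 Bounded Orbits

We now prove the first statement of Theorem 1.1.

Fix $\eta>0$ and $D>0$. By (1), $S$ consists of the numbers $s_i=\phi^2(i-\frac12+2x)$, $i\in\mathbf Z$, with $\|s_i-x\|<\eta/2$. At a corner, $s_i\in(t,s)$ exactly when
$$\gamma-X<i<\gamma-Y,\qquad \gamma=\tau(X+Y)+\tfrac12-2x .$$
Take $x=\phi/4+j/2$ with $j\in\{0,1\}$, and let $X+Y\in\{0,1\}$. Then $\gamma=-j\pm\tau/2$, so the indices that occur are $i=-j-b$ with $b\in(Y,X)$. Moreover $s_{-j-b}-x\equiv x-\tau b \bmod 1$. So the two counts in $H$ cancel term by term, and $H$ vanishes on this staircase of corners. No curve crosses the staircase.

For at least one $j$ we have $x\pm\eta/2\notin\Lambda$, because neither $\frac12$ nor $\frac{\phi+1}2$ lies in $\Lambda$. For this $j$, the part of the barrier with $|X-Y|\le D+3$ survives a small change of $x$.

Translation by $e$ shifts $x$ by the irrational number $\tau$. So, for every nonsingular $x$, barriers cross the strip $|X-Y|\le D$ at bounded intervals. Hence there is a number $n(D,\eta)$ such that a curve which stays in this strip for $n(D,\eta)$ moves is closed.

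Now suppose that a forward orbit is bounded. A slight translation parallel to $e$ makes $x$ nonsingular and preserves as long an initial itinerary as we like. The perturbed orbit is periodic, with a period bounded independently of the perturbation. Since $\Phi^2$ is a piecewise translation, the original orbit is periodic too. ∎

## 3 Structural Results

### 3.1 Multigrids

A *multigrid* $\mathcal A$ consists of two distinct cosets $\alpha,\beta$ of $\Lambda$ in $\frac12\Lambda$, a *phase* $x$ and a *radius* $r>0$.

- A *grid number* is an element $\xi\in\alpha$. Its *label* is $u_\xi=\xi^*+x$.
- A *slant number* is an element $\xi\in\beta$. Its label is $\hat\xi=\xi^*-\phi^3x$.
- A number of either kind is a *line* if its label lies in $(-r,r)$.

The *type* of $\mathcal A$ is the coset $\beta-\alpha$. We call $\mathcal A$ *generic* if $1,x,r$ are linearly independent over $\mathbf Q(\phi)$.

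A *vertex* is a pair $(X,Y)$ of grid lines. Let $N$ and $M$ be right-continuous counting functions for the grid lines and the slant lines. We define
$$h(X,Y)=N(X)-N(Y)-M(q)+M(p),\qquad q=\tau X-\tau^2Y,\quad p=\tau Y-\tau^2X .$$
Note that $q-p=X-Y$, and that
$$\hat q=-\phi u_X-\phi^2u_Y,\qquad \hat p=-\phi^2u_X-\phi u_Y.$$

Number the grid lines consecutively. Two vertices are *adjacent* if their indices differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. This makes the vertices a triangular lattice. The *mirror* is the set $X=Y$, where $h=0$. The *depth* of a vertex is $N(X)-N(Y)$.

A *site* is a vertex with $X>Y$ and $h\ne0$, and its *sign* is the sign of $h$. A *cluster* is a connected component of the sites of one sign. A site is *live* if its cluster is infinite.

A *gap* is an interval between consecutive grid lines. We identify it with the corresponding vertex of depth 1. The *apex* of a slant line $\xi$ is $\phi^3\xi$. A slant line is *live* if its apex lies in a live negative gap.

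We use the following symmetries.

- We have $h(Y,X)=-h(X,Y)$.
- Negating all numbers and labels gives the *reflection* $(X,Y)\mapsto(-Y,-X)$, which preserves $h$.
- We may translate along the mirror by an element of $\frac12\Lambda$, adjusting the cosets and the phase.
- We may *rescale by $\phi$*, which means multiplying all numbers by $\tau$. This multiplies the labels by $-\phi$, the radius by $\phi$ and the type by $\tau$. Rescaling by $\phi^3$ preserves the type.

Every gap has length a power of $\phi$. To see this, rescale so that $\tau<2r<1$. If $\xi$ is a line, then so is one of $\xi+\phi$, $\xi+\phi^2$, $\xi+\phi^3$, and no other difference below $\phi^3$ has a conjugate of modulus less than 1.

**Lemma 3.1 (Multigrid).** *Let $(x,\eta)$ be generic, with $0<\eta<\frac12$. Then $L\cup L'$ contains an infinite curve if and only if the multigrid $(\Lambda,\ \frac{\tau^2}2+\Lambda,\ x,\ \frac\eta2)$ has an infinite cluster.*

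**Proof.** For active $b$, choose $n$ so that $w=\tau b+n-x$ has modulus less than $\eta/2$. Associate to $b$ the grid line $-(\tau b+n)^*$, whose label is $-w$. Associate to the element (1) of $S$ the slant line $\xi=-(\phi^2(\tau a+a'-\frac12))^*$, whose label is $-u$. Both correspondences are bijections, and the first preserves order.

Take active $b,b'$, with data $n,w$ and $n',w'$, and take an element (1) of $S$. Put $j=b'+a+n-b$ and $W=\tau w+w'+\tau^2u$. Substitution gives
$$W+\tfrac12\in\tau j+\mathbf Z,\qquad (\phi b-b')-(x+u+a)=w-u-j,\qquad q-\xi=\tau^2W^* .$$
Here $q$ belongs to the vertex associated to $(b,b')$.

Since $|W|<\eta<\frac12$, we have $j\neq0$. Hence $w-u-j$ has modulus greater than $\frac12$, and it has the same sign as $W^*=W-\sqrt5j$. At the corners $(b,b')\pm(\frac12,\frac12)$, the value of $s$ is within $\tau/2$ of $\phi b-b'$. The same argument applies to $t$ and $p$. So $H$ equals $h$ at both of these corners.

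The active rows and columns divide the corners into finite rectangles. By Lemma 2.2, $H$ increases toward the upper left corner of each rectangle. So $\{H\ge1\}$ passes between adjacent rectangles exactly when it does so at a vertex with $h\ge1$. Such a vertex joins the three rectangles at its upper right, lower right and lower left. Two vertices share one of these rectangles exactly when they are adjacent. So $\{H\geq1\}$ has an infinite component if and only if $\{h\geq 1\}$ does, and symmetrically for the negative sets.

Finally, $H=0$ on the diagonal. An infinite level curve has $H\geq 1$ or $H\leq-1$ all along one side. Conversely, closed level curves alone cannot separate an infinite component of $\{H\ge1\}$ or $\{H\le-1\}$ from the diagonal. ∎

### 3.2 Renormalization

Call a generic multigrid *standard* if it has type $\phi/2$ and radius in $(\tau^2/4,\phi/4)$. The multigrid of Lemma 3.1 becomes standard after rescaling by a power of $\phi^3$.

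We rescale a standard multigrid further according to its radius, as in the table below. The new radius is written $\frac12+k$, and we put $\sigma=\operatorname{sgn}k$ and $\theta=2|k|$.

| Case | Standard radius | Rescale by | Type | $\sigma$ | Bound on $\theta$ |
|---|---|---|---|---|---|
| I− | $(\tau^2/4,\ \tau^2/2)$ | $\phi^2$ | $\tau/2$ | − | $1/2$ |
| I+ | $(\tau^2/2,\ 1/4)$ | $\phi^2$ | $\tau/2$ | + | $\tau/2$ |
| II− | $(1/4,\ \tau/2)$ | $\phi$ | $1/2$ | − | $\tau^2/2$ |
| II+ | $(\tau/2,\ \phi/4)$ | $\phi$ | $1/2$ | + | $\tau/2$ |

Call the rescaled multigrid $\mathcal A=(\alpha,\beta,x,\frac12+k)$, and define
$$\mathcal B=(\alpha+\tfrac12,\ \beta+\tfrac12,\ x,\ |k|).$$
The *renormalization* is the standard rescaling of $\mathcal B$. Its radius is $\phi^{3j+1}|k|$ in Case I and $\phi^{3j+2}|k|$ in Case II, for some $j\ge0$.

**Theorem 3.2 (Touching).** *If a standard multigrid has an infinite cluster, then one of its iterated renormalizations has a live slant line.*

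### 3.3 The Fundamental Graph

Define two triangles in the quadrant $z,r>0$ by
$$\Delta_1:\ \max(z,\tau^2-z)<r<\tfrac\tau2-\tau^3z,\qquad\quad \Delta_2:\ \max(z,\tau-z)<r<\tfrac\tau2+\tau^3z .$$
They lie over the intervals $I_1=(\frac{\tau^2}4,\frac14)$ and $I_2=(\frac14,\frac\phi4)$ respectively. Put $a_1=\tau^2/2$ and $a_2=\tau/2$. For $z\in\tau^{3j}I_i$, put $a(z)=\tau^{3j}a_i$. For $z\in(0,\phi/4)\setminus\mathbf Q(\phi)$, define
$$z_0=z,\qquad z_{n+1}=|z_n-a(z_n)|,\qquad f(z)=\sum_{n\ge0}a(z_n).$$

**Theorem 3.3 (Fundamental Graph).** *Consider a generic multigrid of type $\phi/2$ and radius $r<\phi/4$, with a slant line of label $\pm z$, where $z>0$.*

1. *If the line is live, then $r=f(z)$.*
2. *If $r=f(z)$ and the ratios $a(z_n)/a(z_{n+1})$ are unbounded, then the line is live.*

## 4 Proof of Theorem 1.1

It remains to compute the dimension.

First we describe $f$. The points $\tau^2/4$, $\tau^2/2$, $1/4$, $\tau/2$ cut $(0,\phi/4)$ into five intervals. Apply the identity on the first of them and $z\mapsto|z-a(z)|$ on the others. Each image is $\tau^3(0,\frac14)$ or $\tau^3(0,\frac\phi4)$, and each of these is a union of scaled copies of the five intervals.

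Iterating, we divide $(0,\phi/4)$ into $O(\phi^{3j})$ intervals of generation $j$. Each has length comparable to $\tau^{3j}$, and $f$ varies on it by $O(\tau^{3j})$. So the graph of $f$ has dimension at most 1.

Let $U$ be the union of the unbounded orbits. Let $\mathcal U$ be the set of generic $(x,\eta)$ that have an infinite curve. By §2, each of these sets is covered by countably many lines and countably many affine images of the other. It therefore suffices to show that $\dim \mathcal U=1$.

Renormalization acts on $(x,r)$ by invertible affine maps from a countable family. By Lemma 3.1 and Theorems 3.2 and 3.3, $\mathcal U$ is covered by countably many affine images of the graph of $f$. Hence $\dim\mathcal U\le1$.

For the lower bound we make two observations.

1. The ratios $a(z_n)/a(z_{n+1})$ are unbounded for almost every $z$. Indeed, for each $m$, a fixed proportion of every interval of generation $j$ contributes no term to $f$ during the next $m$ generations.
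2. The pair $(z,f(z))$ is generic for almost every $z$. Indeed, the values of $f$ are covered by $3^j$ intervals of length $O(\tau^{3j})$. Also $f(z)$ determines the terms $a(z_n)$, so each fiber of $f$ is covered by $2^j$ such intervals. Since $3\tau^3<1$, the graph meets each line over a null set of $z$.

Thus Theorem 3.3 supplies an infinite cluster at $(z,f(z))$ for almost every $z<\tau^2/4$. There $f(z)<\frac14$, so Lemma 3.1 applies. An affine image of $\mathcal U$ therefore has a projection of positive measure, and $\dim\mathcal U\ge1$. ∎

## 5 Lifting Paths

From now on $\mathcal A,\mathcal B,k,\sigma,\theta$ are as in §3.2, and $N',M',h'$ refer to $\mathcal B$.

### 5.1 The Counting Formula

The *twins* of a line $\xi$ of $\mathcal B$ are the numbers $\xi\pm\frac12$. Both are lines of $\mathcal A$ if $\sigma=+$, and neither is if $\sigma=-$.

Let $\Psi$ be a step function that increases by 1 at each point $\frac12-\nu^*$, where $\nu$ belongs to the type and $0<\nu<1$. Its jumps in $(-\phi^2,\phi^2)$ are at $\pm1.309$ in Case I, and at $0$ in Case II.

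**Lemma 5.1.** *At any vertex of $\mathcal A$, and for any $\zeta,\zeta'\in\{\pm1\}$,*
$$\sigma h=N'(X)-N'(Y)-M'\big(q-\tfrac\zeta2\big)+M'\big(p-\tfrac{\zeta'}2\big)+\sigma\big[\Psi(\hat p+\zeta'k)-\Psi(\hat q+\zeta k)\big]. \tag{2}$$

**Proof.** Consider the numbers whose labels lie within $\frac12$ of $-\zeta k$. The lines of $\mathcal A$ are obtained from these by adding (if $\sigma=+$) or deleting (if $\sigma=-$) the lines of $\mathcal B$ translated by $\zeta/2$.

These numbers contain one representative of each class modulo $\mathbf Z$. They are numbered consecutively by the additive function $i(\xi)=(\xi-\xi^*)/\sqrt5$. The last one below $q$ has the form $q+\nu$, where $\nu$ depends only on $\hat q+\zeta k$. As this quantity passes $\frac12-\nu^*$, the candidate $\nu$ is replaced by $\nu-1$. This changes the count exactly when $0<\nu<1$. So, up to a constant independent of $\zeta$,
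$$M(q)=i(q)+\Psi(\hat q+\zeta k)+\sigma M'(q-\tfrac\zeta2),$$
and likewise for $p$.

For a grid line $X$, choose $\zeta$ so that $X$ is itself one of the representatives. This gives $N(X)=i(X)+\sigma N'(X)$ up to a constant. The $i$-terms cancel because $X-Y=q-p$. ∎

We record two facts about $\mathcal B$.

**(F1)** A gap of length $g$ has $|g^*|<\theta$. So $g\ge\phi^2$ always, $g\ge\phi^3$ if $\theta<\tau^2$, and $g\ge\phi^4$ if $\theta<\tau^3$.

**(F2)** At a vertex, $|\hat p|,|\hat q|<\phi^3|k|$. So a slant line at $p+\nu$ or $q+\nu$ has $|\nu^*|<\phi^2\theta$. By Table 1, $|\nu|\geq1.309$ in Case I+, and $|\nu|\ge c$ in Case II−. In Case II+, either $|\nu|=\frac12$ or $|\nu|\geq c$.

### 5.2 Junctions

For a grid line $\xi$ of $\mathcal B$, put $\xi^\pm=\xi\pm c$. By Table 1, only twins can be lines of $\mathcal A$ between $\xi^-$ and $\xi^+$.

The number $\xi-c$ is a line of $\mathcal A$ unless $\xi-\phi^2$ is a line of $\mathcal B$. This happens only in Case I− with $\theta>\tau^2$. We then call $\{\xi-\phi^2,\xi\}$ a *run*. For both of its members, we redefine $\xi^-$ and $\xi^+$ to be the lines $\xi-\phi^2-c$ and $\xi+c$ that enclose it. Since $2\tau^2-\tau^3>\theta$, at most one of any three consecutive gaps of $\mathcal B$ is a run.

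If $\{Y-\phi^2,Y\}$ is a run, then
$$h'(X,Y-\phi^2)\ge h'(X,Y). \tag{3}$$
Indeed $u_Y>\tau^2-|k|$, so $|\hat q|<1.06$ and $\hat q<.06$. By Table 1 there is then no slant line in $(q,q+1)$. There is at most one in $(p-\phi,p)$. This proves (3). By reflection, $h'$ is also nondecreasing in $X$ along a run.

For a vertex $V=(X,Y)$ of $\mathcal B$, put
$$V^-=(X^-,Y^-),\qquad V^\circ=(X^+,Y^-),\qquad V^+=(X^+,Y^+).$$

**Lemma 5.2 (Junction).** *We have $\sigma h\ge h'(V)$ at the following vertices, and at their counterparts under reflection.*

1. *At $V^-$, unless $X$ is the larger member of a run.*
2. *At $V+(-\frac12,-\frac12)$, $V+(\frac12,-\frac12)$ and $V+(\frac12,-c)$, if $\sigma=+$.*
3. *At $V^\circ$, in Case II−.*

**Proof.** In Statement 1, (3) lets us assume that $V^-=V-(c,c)$. We apply (2) as in the following table. The third column gives the arguments of $M'$, relative to the values of $q$ and $p$ at $V$. The fourth gives the ranges of the arguments of $\Psi$, which follow from (F2).

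| Offset from $V$ | $(\zeta,\zeta')$ | $M'$ | $\Psi$ |
|---|---|---|---|
| $(-c,-c)$ | $(-,-)$ | $0,\ 0$ | both in $(-1.309,0)$; in Case I−, both in $(-1.309,.809)$ |
| $(-\frac12,-\frac12)$ | $(-,-)$ | $.382,\ .382$ | both in $(1.309,2.618)$ |
| $(\frac12,-\frac12)$ | $(+,-)$ | $0,\ 0$ | $(0,1.309)$ and $(-1.309,0)$ |
| $(\frac12,-c)$ | $(+,-)$ | $.618,\ -1$ | $(-1.618,-.309)$ and $(-2.309,-1)$ |
| $(c,-c)$ | $(+,-)$ | $1.618,\ -1.618$ | both in $(-.62,.62)$ |

In the first two rows, no slant line of $\mathcal B$ and no jump of $\Psi$ intervenes, so $\sigma h=h'(V)$.

In the last three rows the $N'$-terms gain 1, and it suffices to see that the other terms lose at most 1. At most one jump of $\Psi$ intervenes. By (F2), a slant line intervenes only in the fourth row in Case II+, where there is no jump. The two candidates there are $q+\frac12$ and $p-\frac12$. They are not both lines, because their labels differ by more than $1-\theta>\theta$. ∎

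Fix an integer $j\le h'(V)$. The *junction* $J(V)$ consists of those vertices with $\sigma h\ge j$ among $V^-,V^\circ,V^+$ and, if $\sigma=+$, among the vertices of Statement 2 and their counterparts. It is connected. If $\sigma=-$, this is because $V^-,V^\circ,V^+$ are mutually adjacent. If $\sigma=+$, it follows from the lemma. The junction does not change when a coordinate of $V$ moves within a run.

### 5.3 Arms

Take $(\zeta,\zeta')=(-,+)$ in (2), and call a vertex *defective* if the last term is negative. In that case $\Psi$ has a jump $t$ with
$$\sigma(\phi^2u_X+\phi u_Y+t)>|k|,\qquad \sigma(\phi u_X+\phi^2u_Y+t)<-|k|. \tag{4}$$
Eliminating $u_X$ gives
$$\sigma(u_Y+\tau^3t)<-|k|. \tag{5}$$
In all our uses $|\hat p|,|\hat q|<\phi^2$, so only the jumps listed in §5.1 matter.

**Lemma 5.3 (Arm).** *Let $Z$ be a vertex of $\mathcal B$ and let $W$ be its right neighbor. Suppose their first coordinates do not form a run. Then a path with $\sigma h\ge h'(W)$ leads from $W^-$ to $Z^\circ$. In Case II− it may stop instead at the right or lower neighbor of $Z^\circ$. If $\sigma=-$ and $\theta<\tau^3$, it always visits one of these two neighbors.*

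**Proof.** By (3), we may assume that $W^-=W-(c,c)$. Move left from $W^-$ to $Z^\circ$ along the *main row*, on which $|u_Y-.118|<|k|$. No twin columns occur.

The first vertex satisfies the inequality by Lemma 5.2. The others lie at least $c+\phi^2$ to the left of $W$. For them $q+\frac12\le q(W)$ and $p-\frac12\geq p(W)$. By (2), they satisfy the inequality unless they are defective.

By (4) and (5), the defective vertices on the main row are as follows.

- In Case II+ there are none, because (5) fails.
- In Case I− there are none. For $t=-1.309$, (5) fails. For $t=1.309$, (4) forces $u_X<-r$.
- In Case I+, (5) forces $t=-1.309$, and then $.427-\tau^3k<u_X<\frac12-k$. Hence $\theta<\tau^2/2$.
- In Case II−, we get $-.191-|k|<u_X<-.073+\tau^3|k|$.

In the last two cases, the labels of defective columns lie in an interval shorter than $\tau^3$. So no two consecutive columns are defective. The first column is never defective. In Case I+, neither is the second column or the last.

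In these two cases the next row down is $\phi^2$ lower, and on it $|u_Y+.264|<|k|$. By (4) and (5), it has no defective vertex. By (F1), the $N'$-terms are unchanged there.

At or to the left of a defective column, this lower row has $q+\frac12<q(W)$. It also has $p-\frac12\ge p(W)-1$ in Case I+, and $p-\frac12\ge p(W)-\phi$ in Case II−. By (F2), no slant line is lost, so $\sigma h\ge h'(W)$ there.

We bypass each defective vertex by stepping down and left, then left, then up. If $Z^\circ$ is itself defective, we stop before it. For the last assertion, note that $W^-\neq Z^\circ$ by (F1). ∎

### 5.4 The Lift of a Path

Let $Z$ be a vertex of $\mathcal B$, with right neighbor $W$ and lower neighbor $U$. Every edge of $\mathcal B$ joins two vertices of such a triple. Lemma 5.3 gives an arm from $W^-$ toward $Z^\circ$. Its reflection gives an arm from $U^+$ toward $Z^\circ$.

Consider an edge along which $h'\geq j$.

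- For the edge $WU$, the two arms meet or end at adjacent vertices.
- For $ZW$ or $ZU$, one arm joins the two junctions. In Case II− this uses Lemma 5.2(3).
- A displacement within a run does not change the junction and needs no arm.

So a path in $\mathcal B$ with $h'\ge j$ has a *lift*: a path in $\mathcal A$, made of arms and junctions, with $\sigma h\ge j$. It stays within a bounded distance of the edges of the original path. By the mirror symmetry, paths with $h'\le j$ also have lifts. For those, the corner $V^\circ$ is replaced by $(X^-,Y^+)$.

## 6 Proof of the Touching Theorem

### 6.1 Descent

Fix a sign $\epsilon$. An *arch* is a path with $\epsilon h\le0$ that has its ends on the mirror and its other vertices in $X>Y$.

We use the usual duality of the triangular lattice, the Hex lemma [G]. Suppose that no vertex of depth at most $m$ over some interval of the mirror is live with sign $\epsilon$. Then all of these vertices lie on or under an arch. Conversely, a vertex under a mirror-to-mirror path with $\epsilon h\le 0$ is not live with sign $\epsilon$.

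Let $m+1$ be the least depth of a live site of sign $\epsilon$ in $\mathcal A$. Define $m'$ in the same way for the sign $\sigma\epsilon$ in $\mathcal B$.

**Lemma 6.1 (Descent).** *If $m$ is finite, then*
$$m'\le\begin{cases} m/3&\text{if }\sigma=+,\\ m/2&\text{if }\sigma=-,\ \theta<\tau^3,\\ m&\text{if }\sigma=-,\ \tau^3<\theta<\tau^2,\\ \max(2m,1)&\text{if }\sigma=-,\ \theta>\tau^2.\end{cases}$$

**Proof.** Let $1\le n\le m'$. Over any given interval, $\mathcal B$ has an arch of depth at least $n$. We bound the depth of its lift from below.

In the four cases, $n$ consecutive gaps of $\mathcal B$ contain at least
$$\mu(n)=3n,\qquad 2n,\qquad n,\qquad n-\lceil n/3\rceil$$
grid lines of $\mathcal A$ respectively. So the vertices $V^\pm$ of the lift have depth at least $\mu(n)$.

If the arch has $h'\le0$, the arms lead away from the mirror, and this bound holds throughout. If it has $h'\ge0$, the arms lead toward the mirror. The lowest vertices are then the corners $Z^\circ$ of diagonal edges, where $Z$ has depth at least $n-1$. Such a corner has depth at least $\mu(n-1)+3$ if $\sigma=+$, and at least $\mu(n-1)+1$ if $\sigma=-$. In the second case of the lemma we skip this corner, passing directly between its two neighbors, and so gain 1.

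The lift therefore has depth at least $\mu(n)$ over the middle of the interval. Hence $m\ge\mu(n)$, which gives the stated bounds. ∎

By §3.2, the third case is followed by Case I+ or II−, and the fourth by Case II+. So under repeated renormalization $m$ decreases within two steps, as long as it is positive. Eventually $m=0$ at every stage, except possibly just after a step of the fourth kind.

**Lemma 6.2 (Door).** *Let $G$ be a live gap of $\mathcal A$ with sign $\epsilon$. Suppose one of the following holds.*

1. *$\sigma\epsilon=-$, and $G$ contains at most one grid line of $\mathcal B$.*
2. *$\sigma\epsilon=+$, $\theta<\tau^2$, and $G$ contains exactly one grid line of $\mathcal B$.*

*Then $G$ meets a live gap of $\mathcal B$ with sign $\sigma\epsilon$.*

**Proof.** Otherwise $\mathcal B$ has an arch over all the gaps that $G$ meets. Let $\xi<\xi'$ be its feet. We check that its lift passes over $G$.

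In the first case the lift ends on the mirror outside $(\xi,\xi')$, and it runs along the mirror only beneath runs. In the second case it ends at $\xi^+$ and $\xi'^-$, which lie on opposite sides of $G$. A bypass can then meet the mirror only within $c+\phi^2$ of a foot. Bypasses occur only when $\theta<\tau^3$, so by (F1) this does not happen beneath $G$.

In both cases $G$ is not live, a contradiction. ∎

### 6.2 The Gaps

Translate a gap of $\mathcal A$ to $(-g/2,g/2)$. Grid labels are now $\xi^*+y$ and slant labels are $\xi^*+z$, where $z=-\phi^3y$. By reflection, assume $z\geq0$.

The ends of the gap are lines, and the numbers $\pm(g/2-\tau g)$ are not. This gives
$$|y|<\min\big(r-\tfrac12|g^*|,\ c|g^*|-r\big).$$
The height of the gap is 1 minus the number of slant lines in $(-g/2,g/2)$. The slant numbers form the coset $g/2+\text{type}$. Table 1 now gives the following candidates.

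| $g$ | Bound on $z$ | Possible slant lines, Case I | Possible slant lines, Case II |
|---|---|---|---|
| $1$ (only if $\sigma=+$) | $\phi^3k$ | none | $0$, always a line |
| $\phi$ | $.809+\phi^3k$ | $\pm.5$ | $.309,\ -.691$ |
| $\phi^2$ | $1.309-\phi^3\lvert k\rvert$ | $0,\ -1,\ .618$ | $\pm.809,\ -.191$ |
| $\phi^3$ (only if $\sigma=-$) | $.809$ in Case I; $.405$ in Case II | $\pm.809,\ -1.809$ | $0$ is always a line |
| $\phi^4$ (only if $r<.309$) | $.25$ | $2.118$ is always a line | does not occur |

We first read off the gaps that are sites of sign $-\sigma$. Most of them are *plain*, meaning that $(-g/2,g/2)$ contains both twins of a slant line $\nu$ of $\mathcal B$. The plain gaps have
$$(g,\nu)=(\phi,0),\ (\phi^2,-.5)\ \text{ in Case I},\qquad (g,\nu)=(\phi,-.191),\ (\phi^2,.309)\ \text{ in Case II}.$$

A plain gap contains no grid line of $\mathcal B$. It also lies in the same gap of $\mathcal B$ as the apex of $\nu$. Indeed, the apex lies in its closure except when $\nu=-.5$. In that case the apex is at distance $.809$ from the gap, while in Case I the grid lines of $\mathcal B$ stay at least $1.309$ from every apex of $\mathcal B$. By the Door Lemma, **if a plain gap is live, then so is $\nu$.**

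There are four other gaps of sign $-\sigma$. We examine the four neighbors of each that lie off the mirror. Their intervals $(p,q)$ are listed with the two of depth 1 first.

**(A) Case I+, $g=\phi^2$, $z>1.118-k$.** The adjacent grid lines are $-2.927$ and $3.927$. The intervals are $(-1.31,.31)$, $(-.69,1.93)$, $(-2.31,1.93)$, $(-2.31,2.93)$. The slant lines in them are $-1$, $.618$ and possibly $1.618$. If $1.618$ is not a line, the site is isolated. If it is a line, the next gap is plain and belongs to the same cluster.

**(B) Case II−, $g=\phi$, $z<.309-k$.** The adjacent grid lines are $\pm3.427$. The intervals are $\pm(-.81,1.81)$ and $\pm(-1.81,2.43)$. The slant lines in them are $-1.309$ and, if $z<r-.191$, also $1.309$. If $1.309$ is a line, the site is isolated. If not, the next gap is plain and belongs to the same cluster.

**(C) Case II+, $g=\phi^2$, $z<.191+k$.** The adjacent grid lines are $\pm2.927$. The intervals are $\pm(-.31,1.31)$ and $\pm(-1.93,2.31)$. The slant lines in them are $\pm.809$ and possibly $-1.809$. So if the site is live, then $-1.809$ is a line, and $-1.309$ is a slant line of $\mathcal B$.

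Translate this line of $\mathcal B$ to $0$, and let $z'$ be its label. Our gap becomes $(4.236,6.854)$. The only possible grid lines of $\mathcal B$ in $(0,9)$ are $c$ and $c+\phi^4$. Their labels are $-.118-\tau^3z'$ and $.028-\tau^3z'$.

If $c$ is not a line, the Door Lemma shows that the slant line $0$ is live. Suppose that $c$ is a line and that $k<.118$. Then $z'<0$, and $c+\phi^4$ is a line too. The gap between them has $(p,q)=(-2.118,4.736)$. Its only candidates for slant lines are $0$ and $\phi^3$, and the latter has label $z'-\tau^3<-k$. So this gap is not a site, contrary to the Door Lemma.

Hence either $\mathcal B$ has a live slant line, or $k>.118$. In the latter event the renormalization has radius $\phi^2k$ and is again in Case II+.

**(D) Case I−, $g=\phi^3$, $z<|k|-.191$.** This gap contains one grid line of $\mathcal B$. Since $\theta>\tau^2$, the renormalization is in Case II+.

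With the Door Lemma, these observations prove the following.

**Lemma 6.3.** *Suppose $\mathcal A$ has a live gap of sign $-\sigma$. Then $\mathcal B$ has a live negative gap. Moreover, either $\mathcal B$ has a live slant line or the renormalization is in Case II+. If the latter is forced while $\mathcal A$ is itself in Case II+, the new radius is $\phi^2k$.*

Next we consider positive gaps when $\sigma=+$. In Case II+ the only one has $g=\phi$ and $z<.309-k$. It is isolated, by the computation in (B).

In Case I+ there are two kinds. The first is the *twin gap*, with $g=1$. The second has $g=\phi$ and $z>1+k$. One end of the second kind is a twin, so it is adjacent to a twin gap. Its other end has a label of modulus less than $.073$.

For a twin gap, the adjacent grid lines are $\pm c$. The four intervals are $\pm(-.5,1.118)$ and $\pm(-1.118,1.5)$. The slant lines in them are $.809$ and, if $z<.191+k$, also $-.809$. This proves the following.

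**Lemma 6.4.** *If $\sigma=+$ and $\mathcal A$ has a live positive gap, then we are in Case I+, and that gap is a twin gap or is adjacent to a live twin gap. A twin gap is isolated unless $z>.191+k$. When this inequality holds, both of its neighbors of depth 2 are positive sites.*

Since $z<\phi^3k$, the inequality forces $k>\tau^3/4$. The renormalization then has radius $\phi k$ and is again in Case I.

### 6.3 The End of the Proof

Suppose that a standard multigrid has an infinite cluster, but that no renormalization has a live slant line. Follow the sign $\epsilon$, which is multiplied by $\sigma$ at each step. Discard initial steps until $m$ behaves as described after Lemma 6.1.

Suppose some step starts with $m=0$ and produces the negative sign. By Lemma 6.3, all later steps are in Case II+, and they act on the standard radius by $r\mapsto\phi^3(r-\tau/2)$. The only bounded orbit of this map is its fixed point, which is not generic. So no such step exists.

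A step that starts with $m\ne0$ is in Case II+ and follows a step that starts with $m=0$. It preserves the sign, so it cannot produce the negative sign either.

Thus the sign is eventually always positive, and $\sigma=+$ from then on. By Lemma 6.4, all these steps are in Case I+, and they act by $r\mapsto\phi^3(r-\tau^2/2)$. This again contradicts genericity. ∎

## 7 Proof of the Fundamental Graph Theorem

### 7.1 States

We use two kinds of marked standard multigrids.

- The state $T(z,r)$ has radius $r$ and a marked slant line of label $\pm z$. It is *live* if that line is live.
- The state $V(z,r)$ has radius $\frac12-r$ and a marked grid line of label $\pm(\frac{\tau^2}2+\tau^3z)$. It is defined when $|z|<r$ and $\frac14<r<\frac\tau2-\tau^3z$. It is *live* if a gap ending at the marked line is live and positive.

**Lemma 7.1.** *If a state is live, then $(|z|,r)\in\Delta_i$ for some $i$. The renormalization is then a live state with parameters $\phi^{3j}(|z|-a_i,\ r-a_i)$, for some $j\ge1$. It is a $V$-state if $i=1$ and $r>\frac14$, and a $T$-state otherwise.*

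**Proof.** *The state $T$.* Rescale as in §3.2. Translate the marked line to $0$, and assume that its label $z$ is positive. Grid labels are then $\xi^*-\tau^3z$. Table 1 determines the gap containing $0$, and shows when it contains a second slant line.

| Case | Gap | Condition for this gap | Second slant line | Condition for that line |
|---|---|---|---|---|
| I | $(-1.309,1.309)$ | always | $-1$ | $z>1-r$ |
| II | $(-c,c)$ | $r<\frac12-\tau^3z$ | $\phi$ | $z>\tau-r$ |
| II | $(-c,\frac12)$ | $\lvert r-\frac12\rvert<\tau^3z$ | $-1$ | $z>1-r$ |
| II | $(-\frac12,\frac12)$ | $r>\frac12+\tau^3z$ | none | |

In standard units, the first three rows describe $\Delta_1\cap\{r<\frac14\}$, $\Delta_1\cap\{r>\frac14\}$ and $\Delta_2$.

In the first and third rows the gap is plain, and the marked line is a twin of the slant line $-\frac12$ of $\mathcal B$. That line is live by §6.2. It gives the required $T$-state.

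In the second row the gap contains the grid line $0$ of $\mathcal B$. The Door Lemma gives a live positive gap ending there. In standard units, this line has label $\pm z$ and the radius is $\phi^3(\frac\tau2-r)$. This is the required $V$-state.

*The state $V$.* Here we are in Case I. After rescaling, the marked line has a label of modulus $\frac12+\tau z>\frac14$, and $k=\phi^2(\frac\tau2-r)$.

Suppose $r<\tau/2$, so that we are in Case I+. By Lemma 6.4, the marked line is a twin of a grid line of $\mathcal B$ whose label is $\pm\tau z$. Its twin gap is live, so
$$\tau|z|<k,\qquad \phi^2|z|>\tfrac{\tau^2}{2}+k .$$
Together with $|z|<r$, these inequalities say that $(|z|,r)\in\Delta_1$. The Door Lemma gives the same $V$-state as in the previous paragraph, with $|z|$ in place of $z$.

Suppose $r>\tau/2$, so that we are in Case I− and $z<0$. The live gap is plain or is of kind (D). Among the ends of such gaps, only those at distance $.809$ from the apex of the corresponding slant line of $\mathcal B$ have labels of modulus greater than $\frac14$. So this slant line is live, and its label $z'$ satisfies
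$$\tfrac12-\tau|z|=\tfrac\tau2\pm\tau^3z',\qquad\text{that is,}\qquad \tau^2|z'|=\big||z|-\tfrac\tau2\big| .$$
The inequality $|z'|<|k|$, together with those defining $V$, says that $(|z|,r)\in\Delta_2$. We obtain the required $T$-state. ∎

The intervals $\tau^{3j}I_i$ are pairwise disjoint. So, in the original units, a live state passes from $(z_n,r_n)$ to $(z_{n+1},\ r_n-a(z_n))$. Moreover $r_n=O(z_n)$ tends to 0. Hence $r=f(z)$, which proves Statement 1 of Theorem 3.3.

### 7.2 Attachment

When $(|z|,r)\in\Delta_i$, the formulas in the last proof define the next state whether or not the present one is live. They also provide a *marked site*:

- For $T$, it is the gap containing the apex of the marked line.
- For $V$ in Case I+, it is the twin gap at the marked line.
- For $V$ in Case I−, it is the plain gap of length $\phi^2$ at the marked line.

**Lemma 7.2 (Attachment).** *Suppose two successive states have parameters in $\Delta_1\cup\Delta_2$. Then every vertex in the marked cluster of $\mathcal B$ is within a bounded distance of the marked cluster of $\mathcal A$.*

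**Proof.** Let $W$ be the marked site of $\mathcal B$. By §5.4, it suffices to join the marked site of $\mathcal A$ to the junction of $W$, through sites of the same sign.

Suppose the second state is a $V$-state with marked line $\xi$, and put $Z=(\xi,\xi)$. An arm leads from the junction of $W$ to $Z^\circ$ or to a neighbor of $Z^\circ$. In Case II−, $Z^\circ$ is the marked site. In Case I+ the arm reaches $Z^\circ$, and Lemma 6.4 joins $Z^\circ$ to the twin gap.

Suppose the second state is a $T$-state. Translate its marked line to $0$, and let $z'$ be its label. Write $W=(\xi',\xi)$, with $\xi<0<\xi'$. Up to reflection, the marked site $(X_0,Y_0)$ of $\mathcal A$ is $(3.427,.809)$ in Case I and $(2.618,0)$ in Case II+. Its coordinates lie in $[\xi^+,\xi'^-]$.

Use (2) with $(\zeta,\zeta')=(+,-)$. Consider a vertex with $\xi<Y\le Y_0$ and $X_0\le X<\xi'$. It has $p<-\frac12$ and $q>\frac12$. So $\sigma h\le-1$ there, unless negating its labels gives a solution of (4) and (5).

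On the row $Y=Y_0$, the negated label is $\frac\tau2+\tau^3z'$ in Case I and $\tau^3z'$ in Case II+. Since $|z'|<|k|$, inequality (5) fails, except in Case I− with $t=1.309$. There (4) fails, because $u_X>-\frac12$ and $u_Y>0$. So we can follow this row to the column $\xi'^-$.

We then follow that column down to $(\xi'^-,\xi^+)$, which lies in the junction of $W$. This column is the mirror image of a main row in Lemma 5.3. So it has defects only in Case I+, and we use the same bypasses. The rows $\pm.809$ are not defective. Hence the bypasses have $X\ge.809$ and $Y\le-.809$, and they still satisfy $p<-\frac12$ and $q>\frac12$. ∎

### 7.3 The End of the Proof

Let $\Omega$ be the closure of $\bigcup_{j\ge0}\tau^{3j}(\Delta_1\cup\Delta_2)$. We claim that if $(z_1,r_1)\in\Omega$, then $(z_0,\ a(z_0)+r_1)\in\Omega$.

By scaling, assume $z_0\in I_i$. The lower inequalities for $\Delta_i$ reduce to $r_1\ge z_1$. The upper one reduces to $\phi^3r_1\le\frac\tau2\pm z_1$, and the minus sign occurs only when $\phi^3z_1<\frac14$. Now $\Omega$ lies under the line $r=\frac\tau2+\tau^3z$, and its part over $z<\frac14$ lies under $r=\frac\tau2-\tau^3z$. Applying this to the point $\phi^3(z_1,r_1)\in\Omega$ proves the claim.

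Iterating the claim and taking a limit, we see that the graph of $f$ lies in $\Omega$. So if $(z,f(z))$ is generic, all its successive states have parameters in $\Delta_1\cup\Delta_2$.

Let $D_n$ be the supremum of $X-Y$ over the marked cluster of the $n$th state, measured in the original units. The unit of length at that stage is comparable to $1/a(z_n)$. Lemma 7.2 therefore gives a constant $C$ with
$$D_n\ge \frac1{C\,a(z_n)},\qquad D_n\ge D_{n+1}-\frac C{a(z_n)} .$$
The numbers $a(z_n)$ decrease geometrically. Summing, we find a constant $C'$ such that
$$D_0\ \ge\ \frac1{C\,a(z_{n+1})}-\frac{C'}{a(z_n)}\qquad\text{for all } n.$$
If the ratios $a(z_n)/a(z_{n+1})$ are unbounded, then $D_0=\infty$, and the marked line is live. This proves Statement 2 of Theorem 3.3 and completes the proof of Theorem 1.1. ∎
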